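# Violation of the flux inequality by a fixed large-scale force in the two-layer quasi-geostrophic model

Claude

*Autonomous unpublished manuscript*

**Abstract.** When all layers of a quasi-geostrophic model are dissipated in the same way, the fluxes of energy and potential enstrophy beyond the forcing range satisfy $k^2\Pi_E(k)\le\Pi_G(k)$. We prove that the standard Ekman term breaks this inequality by an unbounded factor, under a steady band-limited force that does not depend on the viscosity $\nu$. For the doubly periodic two-layer model with hyperviscosity of sufficiently high order $p$, we construct exact travelling waves along a sequence $\nu\to0$. In these solutions a fraction of the injected power, as close to one as desired, crosses every wavenumber between the forcing range and $K\sim\nu^{-1/(2p+6)}$. Throughout this range $(\Pi_G/\Pi_E)^{1/2}$ stays close to the Rossby wavenumber. In a channel we give explicit solutions with the same behaviour for every $p\ge1$. A layer-by-layer flux inequality, valid for all steady states, shows that the exponent $1/(2p+6)$ is optimal. No phenomenological assumption is used.

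**Keywords:** quasi-geostrophic turbulence; two-layer model; flux inequality; Ekman dissipation; travelling waves

## 1. Introduction

Two-dimensional turbulence sends enstrophy to small scales and very little energy with it [1]. For forced-dissipative steady states this is made precise by an inequality due to Danilov and developed by Gkioulekas and Tung [2]. Outside the forcing range, the energy flux $\Pi_E$ and the enstrophy flux $\Pi_G$ satisfy

$$k^2\Pi_E(k)-\Pi_G(k)\le0. \tag{1}$$

Constant downscale fluxes of both quantities therefore cannot extend past the transition wavenumber $k_t=(\Pi_G/\Pi_E)^{1/2}$.

Tung and Orlando [3] reported that in a two-layer quasi-geostrophic model they do extend past it, with $k_t$ near the Rossby wavenumber $k_R$. Their interpretation was disputed by Smith [4]. Gkioulekas and Tung [5] identified unequal dissipation of the layers as a possible cause. Gkioulekas [6] then proved (1) for symmetrically coupled layers that share one dissipation operator. For two layers he also gave upper bounds on the asymmetry under which the dissipation spectra keep the sign needed for (1). Conditions for a violation were left open in [6] and again in [7], where they were expected to require phenomenological input. The simulations of Iwayama, Okazaki and Watanabe [8] found no violation.

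To our knowledge, no solution driven by a viscosity-independent force has been proved to violate (1). This paper constructs such solutions, with the standard Ekman term as the only asymmetry. The main result, Proposition 3, gives

$$\Pi_E(k)\approx\varepsilon,\qquad \Pi_G(k)\approx k_R^2\,\varepsilon\qquad\text{for } N\le k<K,$$

with an arbitrarily small relative error. Here $\varepsilon$ is the total injected power, $N$ is the largest forced wavenumber, and $K$ is of order $\nu^{-1/(2p+6)}$. The force, the drag coefficient, the domain and $k_R$ stay fixed as $\nu\to0$. The ratio $k^2\Pi_E/\Pi_G$ thus reaches about $K^2/k_R^2$. Proposition 1 shows that no steady state with comparable fluxes in each layer has an asymptotically longer range.

The mechanism is the destabilization of baroclinic flows by friction, found by Holopainen [9] and analysed in [10, 11]. A short Rossby wave on an eastward upper-layer current has negative energy relative to a resting lower layer, so bottom drag amplifies it. Its growth rate is of order $K^{-6}$, and it balances the damping rate $\nu K^{2p}$ at the wavenumber given above. We trap such a wave at a local minimum of the current. Inviscid one-layer waves with speeds near the minimum of a shear flow were studied in [12]. The new difficulty here is that the wave must carry most of the injected power. It therefore changes the zonal flow at leading order, and the two must be constructed together. The flow also has critical layers, at which the viscosity is a singular perturbation.

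Section 2 describes the model. Section 3 gives the layer-by-layer inequality and the channel solutions. Section 4 proves the main result, and Section 5 discusses its scope. Two technical lemmas are proved in the appendices.

## 2. The two-layer model and its fluxes

We work on the torus $(\mathbb R/2\pi\mathbb Z)^2$ with fields of zero mean. Put $F=k_R^2/2$, $\Lambda=(-\nabla^2)^{1/2}$ and $J(a,b)=a_xb_y-a_yb_x$. The model is

$$\partial_tq_\alpha+J(\psi_\alpha,q_\alpha)=d_\alpha+f_\alpha,\qquad q=-(\Lambda^2+F\mathsf C)\psi,\qquad \mathsf C=\begin{pmatrix}1&-1\\-1&1\end{pmatrix}, \tag{2}$$

where $\alpha=1$ is the upper layer and

$$d_1=\nu\Lambda^{2p+2}\psi_1,\qquad d_2=\nu\Lambda^{2p+2}\psi_2+\nu_E\Lambda^2\psi_2 .$$

Here $p\ge1$ is an integer. This is the configuration of [6] with equal hyperviscosities and the standard Ekman term.

Let $\langle\cdot\rangle$ be the spatial mean, followed by the ensemble mean when the state is random, and let $\|a\|^2=\langle|a|^2\rangle$. The Jacobians conserve the energy $-\frac12\sum_\alpha\langle\psi_\alpha q_\alpha\rangle$ and each potential enstrophy $\frac12\langle q_\alpha^2\rangle$. Write $a^{\le k}$ and $a^{>k}$ for the parts of $a$ with wavenumber at most $k$ and greater than $k$. The fluxes and the injected power are

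$$\Pi_E(k)=-\sum_\alpha\langle\psi_\alpha^{\le k}J(\psi_\alpha,q_\alpha)\rangle,\qquad \Pi_{G_\alpha}(k)=\langle q_\alpha^{\le k}J(\psi_\alpha,q_\alpha)\rangle,\qquad \varepsilon=-\sum_\alpha\langle\psi_\alpha f_\alpha\rangle, \tag{3}$$

and $\Pi_G=\Pi_{G_1}+\Pi_{G_2}$.

By a steady state we mean a solution or an ensemble of solutions with time-independent spectra and finite dissipation rates. Smooth travelling waves are examples. If there is no forcing above $k$, a steady state satisfies

$$\Pi_E(k)=\sum_\alpha\langle\psi_\alpha^{>k}d_\alpha\rangle,\qquad \Pi_{G_\alpha}(k)=-\langle q_\alpha^{>k}d_\alpha\rangle. \tag{4}$$

## 3. Flux inequality in the presence of the Ekman term

### 3.1. A layer-by-layer inequality

Define

$$k_\nu=(\nu_EF^3/\nu)^{1/(2p+6)},\qquad \tau(k)=(k_\nu/k)^{2p+6}.$$

**Proposition 1.** *Consider a steady state with no forcing above $k$, and assume $\tau(k)\le4$. Then*

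$$\Pi_E(k)\le\frac{2\,\Pi_G(k)}{k^2}+\tau(k)\,\frac{\Pi_{G_1}(k)}{F}. \tag{5}$$

*Proof.* In this proof $\psi_\alpha$ stands for $\psi_\alpha^{>k}$. Let $X_\alpha=\nu\|\Lambda^{p+2}\psi_\alpha\|^2$ for $\alpha=1,2$, and let $X_3=\nu_E\|\Lambda^2\psi_2\|^2$. By (4), $k^2\Pi_E\le X_1+X_2+X_3$. Dropping two nonnegative terms from $\Pi_G$ gives

$$\Pi_G\ge X_1+X_2+X_3-\nu_EF\langle\psi_1\Lambda^2\psi_2\rangle\ge X_1+X_2+\tfrac12X_3-\tfrac12\nu_EF^2\|\psi_1\|^2 .$$

Hence

$$k^2\Pi_E\le2\Pi_G-X_2+\nu_EF^2\|\psi_1\|^2. \tag{6}$$

The last term is at most $k^2\tau X_1/F$. In the upper layer,

$$\Pi_{G_1}=X_1+\nu F\langle\Lambda^{p+1}(\psi_1-\psi_2)\,\Lambda^{p+1}\psi_1\rangle\ge X_1-\frac{FX_2}{4k^2}.$$

Therefore $k^2\Pi_E\le2\Pi_G+k^2\tau\Pi_{G_1}/F-(1-\tau/4)X_2$, which gives (5). ∎

Suppose that $\Pi_E(k)>0$ and that $\Pi_{G_\alpha}(k)\le CF\,\Pi_E(k)$ in both layers. Then either $\tau>4$ or $1\le4CF/k^2+C\tau$. In both cases

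$$k\le C'\max(k_R,k_\nu), \tag{7}$$

where $C'$ depends only on $C$. The rest of the paper shows that wavenumbers of order $k_\nu$ are reached.

### 3.2. Explicit solutions in a channel

In this subsection only, the domain is the free-slip channel $0<y<\pi$, with period $2\pi$ in $x$. On the walls $\partial_x\psi_\alpha=\nabla^2\psi_\alpha=\dots=\nabla^{2p}\psi_\alpha=0$, and the filters in (3) refer to the zonal wavenumber. The non-zonal fields have sine expansions in $y$. The proof of Proposition 1 therefore applies unchanged, as does the proof of (1) for $\nu_E=0$. We use the classical fact that the self-interaction of a single channel mode is zonal [13].

**Proposition 2.** *Let $p\ge1$ and $F,\nu_E,S,w>0$, and take the thermal force $f_1=-f_2=-w\sin2y$. For every large integer $K$ there are a viscosity $\nu$, with $K/k_\nu\to1$, and a solution*

$$\psi_1=-S\left(y-\tfrac\pi2\right)+\sin y\,\mathrm{Re}\big(a_1e^{iK(x-ct)}\big),\qquad \psi_2=\sin y\,\mathrm{Re}\big(a_2e^{iK(x-ct)}\big)$$

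*such that $\Pi_E(k)=\varepsilon=Sw/2$ and $\Pi_{G_1}(k)=\Pi_{G_2}(k)=F\varepsilon$ for $0<k<K$.*

*Proof.* Let $\varrho=K^2+1$, $r_1=\nu\varrho^{p+1}/K$ and $r_2=r_1+\nu_E\varrho/K$. The wave–wave Jacobians in the two layers are $\pm w_1\sin2y$, where $w_1=\frac12KF\,\mathrm{Im}(\bar a_1a_2)$. The non-zonal part of (2) is thus the linear system

$$[(c-S)(\varrho+F)+FS+ir_1]a_1+F(S-c)a_2=0,$$
$$-cFa_1+[c(\varrho+F)-FS+ir_2]a_2=0 .$$

Use $\xi=r_1/r_2$ as a parameter in place of $\nu$, so that $r_2=\nu_E\varrho/(K(1-\xi))$. Set $X=S(\varrho-F)/(1+\xi)$ and $c=(X+FS)/(\varrho+F)$. Then $S-c=(FS+\xi X)/(\varrho+F)>0$, and the diagonal entries are $-\xi(X-ir_2)$ and $X+ir_2$. The determinant is the real number

$$-\xi(X^2+r_2^2)+\frac{F^2(X+FS)(FS+\xi X)}{(\varrho+F)^2}.$$

For large $K$ it is positive at $\xi=0$ and negative at $\xi=\frac12$, so it has a root between them. At the root $\xi\varrho^2=O(\varrho^{-1}+\xi)$. Hence $\xi=O(\varrho^{-3})$, and then $\xi\varrho^3\to F^3$. Since $\nu\varrho^p=\nu_E\xi/(1-\xi)$, this gives $K/k_\nu\to1$.

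A nonzero null vector has $a_1\ne0$. Multiplying the first equation by $\bar a_1$ and taking imaginary parts gives $F(S-c)\,\mathrm{Im}(\bar a_1a_2)=-r_1|a_1|^2$. Thus $w_1<0$, and we can scale the null vector so that $w_1=-w$. The zonal part of (2) then holds as well. The fluxes follow from (3) and $\langle(y-\frac\pi2)\sin2y\rangle=-\frac12$. ∎

Letting $k\uparrow K$ and $K\to\infty$ shows that, in the channel, the coefficient of the last term of (5) cannot be lowered.

## 4. Violation of the flux inequality on the torus

The channel solutions rely on a uniform current, which no periodic streamfunction can represent. The main result removes this dependence on walls and uses the isotropic fluxes of [6].

**Proposition 3.** *Let $p\ge50$, $F,\nu_E>0$ and $0<\vartheta<1$. There is a trigonometric polynomial $f(y)$, of some degree $N$, with the following property. For each $s\in[0,\frac12]$ and every large integer $K$ there are a viscosity $\nu=\nu_K$ and a smooth solution $\psi(x-ct,y)$ of (2) with*

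$$f_1=\nu^sf,\qquad f_2=0,$$

*such that $\nu K^{2p+6}$ and $\nu^{1-2s}\varepsilon$ have finite positive limits as $K\to\infty$, and*

$$\left|\frac{\Pi_E(k)}{\varepsilon}-1\right|\le\vartheta,\qquad \left|\frac{\Pi_{G_\alpha}(k)}{F\varepsilon}-1\right|\le\vartheta\qquad(\alpha=1,2,\quad N\le k<K). \tag{8}$$

For $s=0$ the force is independent of $\nu$. For $s=\frac12$ the power and the fluxes remain of order one.

The proof has four steps. Section 4.1 chooses the force and the limiting zonal flow. Section 4.2 finds a wave on every nearby zonal flow, at the cost of an artificial damping term. Section 4.3 computes the effect of this wave on the zonal flow. Section 4.4 uses a fixed point to make the two consistent and to remove the artificial term.

The symbols $\lesssim$, $\asymp$, $O$ and $o$ refer to $K\to\infty$. They are uniform on the set $\mathcal S$ defined below, and constants may depend on $p,F,\nu_E,\vartheta,s$.

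### 4.1. Formulation

Let $u_0=\cos y-b\cos2y$, with $b>\frac14$ so close to $\frac14$ that $0<u_0''(0)\le\vartheta Fu_0(0)/4$. Choose $m$ with $mu_0(0)\ge4\|\partial^pu_0\|^2/\vartheta$. Define

$$g=(-\partial^2)^pu_0+2m\sum_{\ell=1}^N\cos\ell y,\qquad f=-g',\qquad u=u_0-2m\sum_{\ell>N}\ell^{-2p}\cos\ell y .$$

The cosine coefficients satisfy $\ell^{2p}u_\ell=g_\ell-2m$ for all $\ell\ge1$. So $u$ is the zonal flow driven by $g$ and opposed by a point force at $y=0$. The wave will supply that force.

We have $u_0(0)-u_0(y)=(1-\cos y)(1-2b(1+\cos y))$, and $u\to u_0$ in $C^4$ as $N\to\infty$. We can therefore fix $N\ge2$ so that:

* $u(0)$, $B=u''(0)/2$ and $Q_0=Fu(0)-u''(0)$ are positive;
* apart from $y=0$, the function $u-u(0)$ has exactly two zeros, both simple;
* $2m\sum_{\ell>N}(\ell^2+F)\ell^{-2p}\le\vartheta Fu_0(0)/4$.

Fix a small $y_1>0$ such that $u''\ge B$ and $Fu-u''\ge Q_0/2$ for $|y|\le3y_1$. For $j=1,2$, let $\theta_j$ be a smooth even cutoff that equals one for $|y|\le jy_1$ and is supported in $|y|<(j+1)y_1$.

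On the line, the operator $-\partial_Y^2-Q_0/(d+BY^2)$ has a simple negative lowest eigenvalue for each $d>0$. By scaling, this eigenvalue is $-d_*/d$ for some constant $d_*>0$. Let $\Phi>0$ be the $L^2$-normalized ground state for $d=d_*$, and put

$$V=\frac{Q_0}{d_*+BY^2},\qquad I_j=\int\Phi\,(1-\partial_Y^2)^j\Phi\,dY,\qquad \lambda_*=\frac{F^2Q_0I_{-1}}{u(0)\,I_{p+2}} .$$

Thus $(1-\partial_Y^2)\Phi=V\Phi$.

Write $\nu=\lambda\nu_EK^{-2p-6}$, and measure streamfunctions and speeds in units of $\nu^{s-1}$. The force becomes $-\mu g'$, and the dissipation operators become

$$D_1=\mu\Lambda^{2p+2},\qquad D_2=D_1+\kappa\Lambda^2,\qquad \mu=\nu^{2-s},\quad\kappa=\nu_E\nu^{1-s}.$$

We seek $\psi_\alpha=\bar\psi_\alpha(y)+\phi_\alpha(x-ct,y)$ with $U_\alpha=-\bar\psi_\alpha'$ even. The wave $\phi$ belongs to the class $\mathcal X$ of real pairs with zero $x$-mean that satisfy $\phi(x+\pi/K,-y)=-\phi(x,y)$. Its zonal wavenumbers are nonzero multiples of $K$.

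From now on $q=-(\Lambda^2+F\mathsf C)\phi$ denotes the potential vorticity of the wave. An overbar is the $x$-mean, and $\mathsf P$ removes that mean. Put

$$Q_1=-U_1''+F(U_1-U_2),\qquad Q_2=-U_2''-F(U_1-U_2),\qquad W_\alpha=\overline{q_\alpha\,\partial_x\phi_\alpha}.$$

The functions $W_\alpha$ are even, and integration by parts gives Taylor's identity $\langle W_1+W_2\rangle=0$. Equation (2) is equivalent to

$$(U_\alpha-c)\partial_xq_\alpha+Q_\alpha\partial_x\phi_\alpha-D_\alpha\phi_\alpha+\mathsf PJ(\phi_\alpha,q_\alpha)=0, \tag{9}$$

$$\mu(-\partial^2)^pU_1=\mu g+W_1-\langle W_1\rangle,\qquad \big(\mu(-\partial^2)^p+\kappa\big)U_2=W_2-\langle W_2\rangle. \tag{10}$$

Every term of (9) lies in $\mathcal X$.

Let $\mathcal S$ be the set of $(U_1,U_2,\lambda,a)$, with $U_\alpha$ even and of zero mean, such that

$$\|U_1-u\|_{C^4}+\|U_2\|_{C^4}\le K^{-1/2},\qquad \|U_\alpha\|_{H^{2p+4}}\le K^p,\qquad \tfrac12\le\lambda/\lambda_*\le2,\qquad\tfrac14\le a\le4 .$$

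This set is convex, and it is compact when the $U_\alpha$ carry the $C^{2p+3}$ topology. It contains $(u^{\le K},0,\lambda_*,1)$. Interpolation gives

$$\|\partial^jU_\alpha\|_\infty\lesssim K^{j-2}\qquad(2\le j\le2p+3). \tag{11}$$

The parameter $a$ sets the wave amplitude $\delta>0$ through

$$\delta^2=4\pi a\,m\,Q_0\,I_{p+2}^{-1}\,K^{-2p-3}. \tag{12}$$

The small parameters satisfy

$$\mu=\lambda\kappa K^{-2p-6}\asymp\kappa\delta^2K^{-3},\qquad K^{-2p-6}\lesssim\kappa\lesssim K^{-53},\qquad\delta\lesssim K^{-51}. \tag{13}$$

### 4.2. The wave on a given zonal flow

Given $d$ and pairs of profiles $\Phi_\alpha(Y)$, $\Xi_\alpha(Y)$, set $c_0=U_1(0)-d/K^2$ and

$$\phi^{(1)}_\alpha=\delta\,\theta_1\Phi_\alpha(Ky)\cos Kx,\qquad \phi^{(2)}_\alpha=\delta^2K^3\,\theta_1\Xi_\alpha(Ky)\cos2Kx,\qquad \phi^{\rm a}=\phi^{(1)}+\phi^{(2)} .$$

Their potential vorticities are $q^{(1)},q^{(2)},q^{\rm a}$. Let $L\phi$ denote the linear part of (9) with $c=c_0$.

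**Lemma 1.** *At each point of $\mathcal S$ there are $d=d_*+o(1)$, even profiles $\Phi_\alpha$ and odd profiles $\Xi_\alpha$ with the following properties. They depend continuously on the point, the profiles in $H^{2p+2}$.*

1. *The functions $\Phi_1$, $K^2\Phi_2$, $\Xi_\alpha$ and their derivatives up to order $2p+2$, multiplied by $e^{|Y|/2}$, are bounded in $L^2(\mathbb R)$.*
2. *$\Phi_1\to\Phi$ in $H^{p+2}$, and $K^2\Phi_2\to F(1-\partial_Y^2)^{-1}\Phi$ in $H^2$.*
3. *$q_2^{(1)}=-Q_2\phi_2^{(1)}/(U_2-c_0)$, up to an error exponentially small in $K$.*
4. *The residual $\mathcal R=L\phi^{\rm a}+\mathsf PJ(\phi^{\rm a},q^{\rm a})$ satisfies $\|\mathcal R\|\lesssim\kappa\delta K^{10}$.*

The proof is in Appendix A. By the first property,

$$\|\nabla^j\phi^{(1)}\|\lesssim\delta K^{j-1/2}\quad(j\le2p+2),\qquad \|\nabla^j\phi^{(1)}\|_\infty\lesssim\delta K^j\quad(j\le2p+1). \tag{14}$$

The same bounds hold for $\phi_2^{(1)}$ with an extra factor $K^{-2}$, and for $\phi^{(2)}$ with an extra factor $\delta K^3$.

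**Lemma 2.** *For each $h\in\mathcal X\cap L^2$ there are unique $\rho\in\mathcal X\cap H^{2p+2}$ and $c_1,\gamma\in\mathbb R$ such that*

$$L\rho+(\gamma-c_1\partial_x)q^{(1)}=h,\qquad \langle\rho_1\phi_1^{(1)}\rangle=\langle\rho_1\partial_x\phi_1^{(1)}\rangle=0 .$$

*They satisfy*

$$\|(\rho,c_1,\gamma)\|_*:=\|\Lambda^6\rho\|+\mu^{1/2}\|\Lambda^{p+2}\rho\|+\delta(|c_1|+|\gamma|)\lesssim K^{11}\|h\| .$$

The proof is in Appendix B. The loss $K^{11}$ does not grow with $p$, whereas $\delta$ and $\kappa$ decrease with $p$. This is why we take $p$ large.

**Lemma 3.** *At each point of $\mathcal S$, equation (9) with $\gamma q_\alpha$ added to its left side has a solution $\phi=\phi^{\rm a}+\rho$, $c=c_0+c_1$, $\gamma$. It depends continuously on the point and satisfies*

$$\|(\rho,c_1,\gamma)\|_*\lesssim\kappa\delta K^{21}. \tag{15}$$

*Proof.* Let $q^\rho$ be the potential vorticity of $\rho$. We must solve the system of Lemma 2 with

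$$h=-\mathcal R-\mathsf P\big[J(\phi^{\rm a},q^\rho)+J(\rho,q^{\rm a})+J(\rho,q^\rho)\big]-(\gamma-c_1\partial_x)(q^{(2)}+q^\rho).$$

Consider the ball $\|\cdot\|_*\le C\kappa\delta K^{21}$. By (14) and Sobolev embedding, $h$ is a Lipschitz map from this ball to $L^2$, with constant $O(\delta K^6+\kappa K^{21})$. By (13), $K^{11}$ times this constant tends to zero. Also $K^{11}\|\mathcal R\|\lesssim\kappa\delta K^{21}$. For a large fixed $C$, composing with the inverse from Lemma 2 therefore gives a contraction of the ball. The contraction is uniform and depends continuously on the point of $\mathcal S$, so its fixed point does too. ∎

### 4.3. Potential vorticity fluxes of the wave

We need $W_\alpha$ to an accuracy $o(\mu)$, although the product that defines it is much larger than $\mu$. As in the non-acceleration theorem of Charney and Drazin [14], an exact balance expresses $W_\alpha$ through the dissipation. Put

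$$\Gamma=\frac{\gamma\,I_2}{\mu K^{2p}I_{p+2}} .$$

**Lemma 4.** *The wave of Lemma 3 satisfies*

$$\|W_\alpha\|_{H^4}\lesssim\kappa\delta^2K^{27}\asymp\mu K^{30}, \tag{16}$$

$$1+\Gamma=\lambda_*/\lambda+o(1),\qquad \langle W_2\rangle=-\langle W_1\rangle=am\mu\,(\lambda_*/\lambda+o(1)), \tag{17}$$

$$\langle W_\alpha\cos\ell y\rangle=\langle W_\alpha\rangle+O(\mu\ell/K)\qquad(1\le\ell\le K). \tag{18}$$

*Proof.* Since $\phi^{\rm a}$ is even in $x$, both $q^{\rm a}_\alpha\partial_x\phi^{\rm a}_\alpha$ and $(q^{\rm a}_\alpha)^2\partial_x\phi^{\rm a}_\alpha$ have zero $x$-mean. Every remaining term of $W_\alpha$ contains $\rho$. As $H^4$ is an algebra, (14) and (15) give (16).

For $0\le\ell\le K$ let $\chi=\theta_2\cos(\ell y)/Q_\alpha$. On the support of $\theta_2$, $Q_\alpha$ is bounded away from zero. Hence $|\chi'|\lesssim1+\ell$, and (11) gives $|\partial^j\chi|\lesssim K^j$ for $j\le p$. Multiplying the wave equation by $\chi q_\alpha$ and averaging gives

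$$\langle\theta_2W_\alpha\cos\ell y\rangle=\langle\chi q_\alpha(D_\alpha\phi_\alpha-\gamma q_\alpha)\rangle+\tfrac12\langle\chi'q_\alpha^2\,\partial_x\phi_\alpha\rangle .$$

We simplify this identity in four steps.

* Removing $\theta_2$ on the left costs $O(\kappa^2\delta^2K^{42})$, because $\phi=\rho$ wherever $\theta_2\ne1$.
* The cubic term vanishes for $\phi^{\rm a}$, so it is $O(\kappa\delta^3K^{26})$.
* In the terms containing $\gamma$ or $\kappa$, replacing $\phi$ by $\phi^{(1)}$ costs $O(\kappa\delta^2(\delta K^{28}+\kappa K^{44}))$. Here we use $|\gamma|\lesssim\kappa K^{21}$ and $\|\Lambda^2(\phi-\phi^{(1)})\|\lesssim\delta^2K^5+\kappa\delta K^{21}$.
* The viscous term is $\mu\langle\Lambda^p(\chi q_\alpha)\Lambda^{p+2}\phi_\alpha\rangle$. Since $\Lambda\ge K$ on $\mathcal X$, we have $\|\Lambda^p(\chi q_\alpha)\|\lesssim\|\Lambda^{p+2}\phi\|$ for every $\phi\in\mathcal X$. Moreover $\|\Lambda^{p+2}\phi^{(1)}\|\lesssim1$ and $\|\Lambda^{p+2}(\phi-\phi^{(1)})\|\lesssim\delta K^3+\kappa^{1/2}K^{45/2}\lesssim K^{-4}$. Replacing $\phi$ by $\phi^{(1)}$ therefore costs $O(\mu K^{-4})$.

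By (13), all four errors are $O(\mu/K)$.

Next we replace $\chi$ by $\chi(0)$. Lemma 1 gives

$$\|yq_1^{(1)}\|\lesssim\delta K^{1/2},\qquad\|q_1^{(1)}\|\lesssim\delta K^{3/2},\qquad\|D_1\phi_1^{(1)}\|\lesssim\mu\delta K^{2p+3/2},$$
$$\|yq_2^{(1)}\|\lesssim\delta K^{-7/2},\qquad\|q_2^{(1)}\|\lesssim\delta K^{-5/2},\qquad\|D_2\phi_2^{(1)}\|\lesssim\kappa\delta K^{-1/2}.$$

Since $|\chi-\chi(0)|\lesssim(1+\ell)|y|$, we obtain

$$\langle W_\alpha\cos\ell y\rangle=\frac{\langle q_\alpha^{(1)}(D_\alpha\phi_\alpha^{(1)}-\gamma q_\alpha^{(1)})\rangle}{Q_\alpha(0)}+O\Big(\frac{\mu(1+\ell)(1+|\Gamma|)}{K}\Big). \tag{19}$$

We have $Q_1(0)\to Q_0$ and $Q_2(0)\to-Fu(0)$. The quotient $Q_2/(U_2-c_0)$ is bounded and tends to $F$ locally uniformly in $Y=Ky$. Lemma 1 now gives

$$4\pi\langle q_1^{(1)}D_1\phi_1^{(1)}\rangle=-\mu\delta^2K^{2p+3}(I_{p+2}+o(1)),\qquad 4\pi\|q_1^{(1)}\|^2=\delta^2K^3(I_2+o(1)),$$
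$$4\pi\langle q_2^{(1)}D_2\phi_2^{(1)}\rangle=-\kappa F^3\delta^2K^{-3}(I_{-1}+o(1)),\qquad |\gamma|\,\|q_2^{(1)}\|^2\lesssim\mu|\Gamma|K^{-8}.$$

Insert these in (19) with $\ell=0$, and use (12) and the definition of $\lambda_*$. The result is

$$\frac{\langle W_1\rangle}{am\mu}=-1-\Gamma+o(1+|\Gamma|),\qquad \frac{\langle W_2\rangle}{am\mu}=\frac{\lambda_*}{\lambda}+o(1+|\Gamma|).$$

Taylor's identity shows that $\Gamma$ is bounded and gives (17). The main term of (19) does not depend on $\ell$, which gives (18). ∎

### 4.4. Proof of Proposition 3

Define a continuous map $(U_1,U_2,\lambda,a)\mapsto(\tilde U_1,\tilde U_2,\tilde\lambda,\tilde a)$ on $\mathcal S$, with $\tilde U_\alpha$ of zero mean, by

$$(-\partial^2)^p\tilde U_1=g-m\Big(\frac{W_1}{\langle W_1\rangle}-1\Big),\qquad \big(\mu(-\partial^2)^p+\kappa\big)\tilde U_2=W_2-\langle W_2\rangle,$$
$$\tilde\lambda=\lambda(1+\Gamma),\qquad\tilde a=-\frac{am\mu}{\langle W_1\rangle}.$$

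We check that it maps $\mathcal S$ into itself for large $K$. By (17), $\tilde\lambda=\lambda_*+o(1)$ and $\tilde a=\lambda/\lambda_*+o(1)$. By (16), $\|\tilde U_\alpha\|_{H^{2p+4}}\lesssim K^{30}$ and $\|\tilde U_2\|_{H^4}\lesssim\delta^2K^{27}$. Interpolation then gives $\|\tilde U_2\|_{C^4}\lesssim K^{-1}$. By (18), the cosine coefficients satisfy

$$\tilde U_{1,\ell}=u_\ell+O(\ell^{1-2p}/K),\qquad \tilde U_{2,\ell}=O(\mu/\kappa)=O(K^{-2p-6})\qquad(\ell\le K). \tag{20}$$

For $\ell>K$, (16) gives $\tilde U_{1,\ell}-u_\ell=O(\ell^{-2p}K^{30})$. Hence $\|\tilde U_1-u\|_{C^4}\lesssim K^{-1}$, as required.

Schauder's theorem provides a fixed point. At that point $\gamma=0$ and $\langle W_1\rangle=-m\mu$, so (9) and (10) hold exactly. The solution is smooth by elliptic regularity, and $\nu K^{2p+6}\to\lambda_*\nu_E$.

For $k<K$ the low-pass fields are zonal, and $\overline{J(\phi_\alpha,q_\alpha)}=W_\alpha'$. In the scaled variables, (3) therefore reads

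$$\Pi_E(k)=-\sum_\alpha\langle U_\alpha^{\le k}W_\alpha\rangle,\qquad\Pi_{G_\alpha}(k)=-\langle Q_\alpha^{\le k}W_\alpha\rangle,\qquad\varepsilon=\mu\langle gU_1\rangle .$$

We sum the cosine series using (18) and (20). Returning to the original units replaces the prefactor $\mu$ by $\mu\nu^{3s-3}=\nu^{2s-1}$. Uniformly for $N\le k<K$,

$$\begin{aligned}
\nu^{1-2s}\,\Pi_E(k)&=m\,u^{\le k}(0)+O(K^{-1}),\\
\nu^{1-2s}\,\Pi_{G_1}(k)&=m\,(Fu-u'')^{\le k}(0)+O(K^{-1}),\\
\nu^{1-2s}\,\Pi_{G_2}(k)&=mF\,u^{\le k}(0)+O(K^{-1}),\\
\nu^{1-2s}\,\varepsilon&=m\,u_0(0)+\|\partial^pu_0\|^2+O(K^{-1}).
\end{aligned}$$

By the choice of $b$ and $N$, both $u^{\le k}(0)$ and $(Fu-u'')^{\le k}(0)/F$ lie between $(1-\vartheta/2)u_0(0)$ and $u_0(0)$. By the choice of $m$, the limit of $\nu^{1-2s}\varepsilon$ lies between $mu_0(0)$ and $(1+\vartheta/4)mu_0(0)$. This proves (8) for large $K$. ∎

## 5. Conclusions and Discussion

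For $\nu_E=0$, inequality (1) holds in every steady state [6]. For every $\nu_E>0$, Propositions 2 and 3 show that it can fail under a fixed large-scale force, and that no constant factor repairs it. Neither extrapolated Ekman dissipation nor differential hyperviscosity is needed. The fluxes are those proposed by Tung and Orlando [3]: both are downscale and nearly constant far beyond $k_t\approx k_R$. By (7), the range obtained has the largest possible order for such layer fluxes.

The results have three limitations. First, they concern particular exact solutions along a sequence of viscosities. We do not claim that these solutions are stable or typical, so there is no conflict with the simulations of [8]. Indeed, (6) shows that a strong violation at $k$ requires $\|\psi_1^{>k}\|^2$ to be at least of order $k^2\Pi_E/(\nu_EF^2)$, which means very energetic small scales in the upper layer.

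Second, the transfer is nonlocal. Energy passes directly from the zonal flow to the wave, where the Ekman term removes it. Between $N$ and $K$ the zonal velocity coefficients are $O(\ell^{-2p})$ relative to the large-scale flow, and there is no $k^{-5/3}$ range. A violation of (1) therefore does not imply a spectral transition unless some form of locality is also assumed.

Third, the periodic construction uses $p\ge50$. This value comes from crude estimates and has not been optimized. The channel solutions include ordinary viscosity, but the periodic case with $p=1$ remains open.

## Appendix A. Proof of Lemma 1

Let $d\in[d_*/2,2d_*]$ and $Y=Ky$. For $|y|\le3y_1$ we have $K^2(U_1-c_0)\asymp1+Y^2$, and everywhere $U_2-c_0=-u(0)+o(1)$. Regard $V_\alpha=\theta_2Q_\alpha/(U_\alpha-c_0)$ as compactly supported functions of $Y$. By (11), the functions $K^{-2}V_1$, $V_2$ and $\theta_2K^{-2}/(U_\alpha-c_0)$ have bounded $Y$-derivatives up to order $2p+1$.

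**First harmonic.** Consider the self-adjoint operator

$$H(d)=1-\partial_Y^2+K^{-2}\big[F\mathsf C-\mathrm{diag}(V_1,V_2)\big]$$

on pairs of functions on the line. The potential $K^{-2}V_1$ tends to $Q_0/(d+BY^2)$ locally uniformly, and both are $O((1+Y^2)^{-1})$. The convergence is thus uniform, and the same holds for the derivative in $d$. All other entries of the potential, and their $d$-derivatives, tend to zero uniformly.

By perturbation theory, the lowest eigenvalue of $H(d)$ is simple and isolated. It equals $1-d_*/d+o(1)$, and its derivative is $d_*/d^2+o(1)$. It therefore vanishes at a unique $d=d_*+o(1)$, which depends continuously on $U$. Fix this $d$, so that $H\ge0$. Let $(\Phi_1,\Phi_2)$ be the normalized null vector with $\int\Phi_1\Phi>0$. It tends to $(\Phi,0)$ in $L^2$, and it is even by simplicity.

Outside a fixed interval the matrix potential has norm at most $\frac14$. Conjugation by an exponential weight whose exponent has slope at most $\frac12$ lowers the real part of the quadratic form by at most $\frac14$. Hence $e^{|Y|/2}\Phi_\alpha$ is bounded in $H^1$. Differentiating the equation extends the weighted bound to $2p+3$ derivatives. The second row of the equation is

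$$(1-\partial_Y^2)K^2\Phi_2=F(\Phi_1-\Phi_2)+V_2\Phi_2 .$$

This gives the assertions on $K^2\Phi_2$. Convergence of $\Phi_1$ in $H^{p+2}$ follows by interpolation.

**Second harmonic.** Omit the cutoff $\theta_1$ for the moment. The null equation says that $q_\alpha^{(1)}=-V_\alpha\phi_\alpha^{(1)}$. This gives the third property, and also

$$J(\phi_\alpha^{(1)},q_\alpha^{(1)})=-\tfrac14\delta^2(\partial_yV_\alpha)\,\Phi_\alpha^2\;\partial_x\cos2Kx .$$

Define $\Xi$ by

$$\big((H+3)\Xi\big)_\alpha=-\frac{\theta_2\,(\partial_yV_\alpha)\,\Phi_\alpha^2}{4K^5(U_\alpha-c_0)} .$$

The right side is odd, and it is bounded in the weighted norm together with $2p$ derivatives. Since $H+3\ge3$, the same conjugation argument gives the bounds on $\Xi$. All these constructions are continuous in $U\in C^{2p+3}$.

**Residual.** Where $\theta_2=1$, the inviscid terms of orders $\delta$ and $\delta^2$ now cancel. Restoring $\theta_1$ produces exponentially small errors. By (14), the remaining Jacobians are $O(\delta^3K^7)$ and the dissipation terms are $O(\kappa\delta K^2)$ in $L^2$. Finally, $\delta^2\lesssim\kappa K^3$ by (12) and (13), which proves the fourth property. ∎

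## Appendix B. Proof of Lemma 2

The operator $L:\mathcal X\cap H^{2p+2}\to\mathcal X\cap L^2$ is a compact perturbation of the invertible operator $-\mathrm{diag}(D_1,D_2)$. Adding two unknowns and two constraints leaves the Fredholm index equal to zero. It is therefore enough to prove the estimate.

We treat each harmonic $e^{ikx}$ separately, with $k=nK$ and $n\ge1$. In this appendix $\Lambda^2=k^2-\partial_y^2$, and norms are those of $L^2(dy)$.

**Step 1: the critical layers.** The function $U_1-c_0$ has exactly two zeros, and they are uniformly simple. Let $\eta=(\mu/k)^{1/(2p+1)}$, and let $\Omega$ be the $\eta$-neighbourhood of the zeros. Put $\omega=|U_1-c_0|+\eta\mathbf 1_\Omega$. Since $\mu\gtrsim K^{-4p-12}$,

$$k\min\omega\gtrsim K^{-2},\qquad\log(1/\eta)\lesssim\log k. \tag{B.1}$$

We claim that $ik(U_1-c_0)w+\mu\Lambda^{2p}w=\tilde h$ implies

$$k\|\omega^{1/2}w\|^2+\mu\|\Lambda^pw\|^2\lesssim k^{-1}\|\omega^{-1/2}\tilde h\|^2. \tag{B.2}$$

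We use the standard smoothed-sign multiplier. Choose $\sigma$ equal to the sign of $U_1-c_0$ outside $\Omega$, with $\sigma(U_1-c_0)\ge0$ and $|\partial^j\sigma|\lesssim\eta^{-j}$. Set

$$A_1=\mu\|\Lambda^pw\|^2,\qquad A_2=k\!\int\!\sigma(U_1-c_0)|w|^2,\qquad A_3=k\eta\!\int_\Omega|w|^2,\qquad T=\|\omega^{-1/2}\tilde h\|\,\|\omega^{1/2}w\| .$$

Testing with $w$ and taking real parts gives $A_1\le T$.

Interpolation on the intervals of $\Omega$ gives $\|\partial^j(\sigma w)\|\lesssim\|\partial^jw\|+\eta^{-j}\|w\|_{L^2(\Omega)}$. Since $\mu\eta^{-2p}=k\eta$, it follows that $\mu\|\Lambda^p(\sigma w)\|^2\lesssim A_1+A_3$. Testing with $\sigma w$ and taking imaginary parts then gives $A_2\lesssim T+A_1+(A_1A_3)^{1/2}$.

Let $\Omega'$ be the $2\eta$-neighbourhood of the zeros. The scaled Poincaré inequality

$$\int_\Omega|w|^2\lesssim\int_{\Omega'\setminus\Omega}|w|^2+\eta^{2p}\int_{\Omega'}|\partial^pw|^2$$

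gives $A_3\lesssim A_2+A_1$. Together these bounds give $A_1+A_2+A_3\lesssim T$. As $k\|\omega^{1/2}w\|^2\lesssim A_2+A_3$, (B.2) follows.

**Step 2: reduction to the trapping region.** With $w=\Lambda^2\rho$, the system reads

$$ik(U_\alpha-c_0)w_\alpha+D_\alpha\Lambda^{-2}w_\alpha=ik\big[Q_\alpha\rho_\alpha-F(U_\alpha-c_0)(\mathsf C\rho)_\alpha\big]+z\hat q_\alpha-h_\alpha. \tag{B.3}$$

Here $q^{(1)}=\hat q\cos Kx$. We have $z=(\gamma-iKc_1)/2$ for $n=1$, and $z=0$ otherwise. Put

$$P=\|\omega^{-1/2}\rho_1\|,\qquad Z=\delta K^{3/2}|z|,\qquad\mathcal E=k^{-1}\big(\|\omega^{-1/2}h_1\|+\|h_2\|\big).$$

Apply (B.2) in the upper layer, noting that $\|\omega^{-1/2}\hat q_1\|\lesssim\delta K^{5/2}$. In the lower layer $U_2-c_0$ is negative and bounded away from zero, so it suffices to test with $w_2$. After absorbing $\|\rho_2\|\le k^{-2}\|w_2\|$, we find

$$\|\omega^{1/2}w_1\|+\|w_2\|+(\mu/k)^{1/2}\|\Lambda^pw\|\lesssim P+Z+\mathcal E. \tag{B.4}$$

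In particular,

$$\|\Lambda\rho_1\|^2=\int w_1\bar\rho_1\lesssim(P+Z+\mathcal E)P. \tag{B.5}$$

Near the zeros of $U_1-c_0$ we use $\int dy/\omega\lesssim\log k$ and $\|\rho_1\|_\infty^2\lesssim k^{-1}\|\Lambda\rho_1\|^2$. Away from them, $\omega\gtrsim K^{-2}+y^2$. Let $P_R=K\|\rho_1\|_{L^2(|y|\le R/K)}$. Then, with a constant independent of $R$,

$$P^2\lesssim P_R^2+\big(R^{-2}+k^{-1}\log k\big)\|\Lambda\rho_1\|^2 .$$

For a large fixed $R$, (B.5) now gives

$$P\lesssim P_R+Z+\mathcal E. \tag{B.6}$$

**Step 3: the trapping region.** We claim that $P_R+Z\lesssim\mathcal E$. For $n$ larger than a fixed $n_0$, this follows from $Z=0$, the bound $P_R\le\|\Lambda\rho_1\|/n$, (B.5) and (B.6).

Suppose the claim fails for some $n\le n_0$. Then there are solutions along a sequence $K\to\infty$ with $P_R+Z=1$ and $\mathcal E\to0$. Write $\rho_1=K^{-1/2}v_K(Ky)$. By (B.5) and (B.6), $v_K$ is bounded in $H^1(-\pi K,\pi K)$. Along a subsequence, $v_K$ converges weakly, and locally strongly in $L^2$, to some $v\in H^1(\mathbb R)$. We may also assume $\delta K^{3/2}z\to z_\infty$. Thus

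$$\|v\|_{L^2(-R,R)}+|z_\infty|=1 .$$

Divide the upper-layer equation (B.3) by $K^{1/2}$ and pass to the limit in distributions in $Y$. The viscous term disappears because $\mu K^{2p+1}\to0$. The coupling term carries a factor $K^{-2}$, and the source term is locally $O(\mathcal E)$ in $L^2(dY)$. Also $K^2(U_1-c_0)\to d_*+BY^2$ in $C^2_{\rm loc}$, and $\hat q_1/(\delta K^2)\to-V\Phi$. We obtain

$$(n^2-\partial_Y^2-V)v=\frac{iz_\infty}{nQ_0}V^2\Phi .$$

If $n\ge2$, then $z_\infty=0$ and the operator is at least $3$, so $v=0$. If $n=1$, pairing with $\Phi$ gives $z_\infty=0$, and $v$ is then a multiple of $\Phi$. The two constraints pass to the limit as $\int v\Phi=0$, so again $v=0$. Both cases contradict the normalization, and the claim is proved.

**Step 4: conclusion.** By (B.6), the right side of (B.4) is $O(\mathcal E)$. Using (B.1) and summing over the harmonics gives

$$\|\Lambda^2\rho\|\lesssim K^2\|h\|,\qquad\mu^{1/2}\|\Lambda^{p+2}\rho\|\lesssim K\|h\|,\qquad\delta(|c_1|+|\gamma|)\lesssim\|h\| .$$

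Interpolating between the first two bounds yields $\|\Lambda^6\rho\|\lesssim K^2\mu^{-2/p}\|h\|\lesssim K^{10+24/p}\|h\|\le K^{11}\|h\|$. ∎
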